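\documentclass[a4paper,10pt]{amsart}
\usepackage{a4wide}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks=true, linkcolor=blue, citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}{Assumption}
\renewcommand{\theassumption}{A-\arabic{assumption}}

\newcommand{\EE}{\mathbb E}
\newcommand{\RR}{\mathbb R}
\newcommand{\NN}{\mathbb N}
\newcommand{\cF}{\mathcal F}
\newcommand{\cN}{\mathcal N}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\bs}{\boldsymbol}
\newcommand{\bx}{\bs x}
\newcommand{\by}{\bs y}
\newcommand{\bu}{\bs u}
\newcommand{\bb}{\bs b}
\newcommand{\br}{\bs r}
\newcommand{\eps}{\varepsilon}
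\newcommand{\toP}{\xrightarrow[n\to\infty]{\mathbb P}}
\newcommand{\tolong}{\xrightarrow[n\to\infty]{}}

\title[A short proof of Density Evolution for non-symmetric AMP]
{A short proof of Density Evolution for Approximate Message Passing
with general non-symmetric random matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Gueddari, Hachem and Najim established the Density Evolution of Approximate
Message Passing (AMP) for non-symmetric random matrices with non-Gaussian
entries, a correlation profile and a possibly sparse variance profile. Their
proof counts labeled trees, approximates the activation functions by
polynomials, and restores the diagonal of the matrix by a perturbation argument.

In this article we give a short proof that needs none of these steps. We show
that the cavity iterations of Chen and Tang solve the AMP recursion up to a
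vanishing error. This fact and the Gaussian behavior of these iterations both
follow from one elementary estimate on the effect of deleting matrix entries.

The original proof uses a bound on the column sums of the variance profile which
is missing from its hypotheses. We state this bound, and we show by a
counterexample that the theorem is false without it.
\end{abstract}

\maketitle

\section{Introduction}

An Approximate Message Passing (AMP) algorithm alternates between applying a
function to each entry of a vector and multiplying by a large $n\times n$ random
matrix $W$:
$$
\bx^{t+1}=Wf^t(\bx^t)-\{\text{Onsager term}\}\,.
$$
With the right Onsager term, the entries of $\bx^t$ behave for large $n$ like
Gaussian variables, whose covariances obey the Density Evolution (DE) equations.
These algorithms come from compressed sensing \cite{DMM} and spin glass theory
\cite{Bol}. They also describe the equilibria of large Lotka--Volterra systems
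\cite{AHMN,Hac,GHN24}. With this application in mind, Gueddari, Hachem and Najim
\cite[Theorem 2.1]{GHN} prove DE for a model which combines sparsity, non-Gaussian
entries, and correlations between $W_{ij}$ and $W_{ji}$. Our goal is a short
proof of their theorem.

In \cite{Bol,BM,GHN24}, DE is obtained by conditioning on the past iterates,
which requires a Gaussian matrix. In \cite{BLM}, Bayati et al.\ treat
non-Gaussian entries by expanding polynomial iterations over labeled trees; see
\cite{WZF,JP,Kog} for other expansions of this kind. This is the method which was
extended to sparse profiles in \cite{Hac,GHN} and used again in \cite{Hac26}. To
our knowledge, it provides the only existing proof for the model of \cite{GHN}.

Analytic proofs are available for dense matrices without a correlation profile.
In the Gaussian case, Bao et al.\ \cite{BHX} use a leave-one-out representation
and estimates on traces of matrix polynomials, while Gufler et al.\ \cite{GSS}
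use Stein's method. In \cite{CL,Han,DK}, a general matrix is compared with a
Gaussian one. The last four works rely on bounds for higher derivatives with
respect to the matrix entries.

The work closest to ours is that of Chen and Tang \cite{CT}, on symmetric
matrices with i.i.d.\ Gaussian entries and bounded smooth activation functions.
They introduce \emph{cavity iterations}, which run along self-avoiding paths,
and prove a law of large numbers for them. We borrow this construction and the
scheme of this law of large numbers. The delicate part of \cite{CT} is the
comparison with AMP, where Taylor expansions and estimates on partial derivatives
serve to remove the paths with loops from the AMP iterates. We replace that part
with a second moment computation, which works for the whole model of \cite{GHN}.

\subsection{The random matrix model}

Write $[n]=\{1,\dots,n\}$.

\begin{definition}
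Let $T=(\tau_{ij})\in[-1,1]^{n\times n}$ be symmetric. A real random matrix
$X=(X_{ij})$ is \emph{$T$-correlated} if its entries have mean zero and variance
one, if $\EE X_{ij}X_{ji}=\tau_{ij}$ for $i\ne j$, and if the variables $X_{ii}$
and the pairs $(X_{ij},X_{ji})$, $i<j$, form an independent family.
\end{definition}

Given such a matrix and a deterministic \emph{variance profile}
$S=(s_{ij})\in[0,\infty)^{n\times n}$, define the matrices $W$ and $V$ by
$$
W_{ij}=\sqrt{s_{ij}}\,X_{ij}\qquad\text{and}\qquad
V_{ij}=\tau_{ij}\sqrt{s_{ij}s_{ji}}\,.
$$
Thus $\EE W_{ij}^2=s_{ij}$, and $\EE W_{ij}W_{ji}=V_{ij}$ for $i\neq j$.

\subsection{Density Evolution Equations}

Fix a measurable activation function $h:\RR^2\times\NN\to\RR$. For each $n$, let
$\bx^0,\bs\eta\in\RR^n$ be deterministic, and abbreviate
$$
f_i^t(x)=h(x,\eta_i,t)\,.
$$

\begin{definition}\label{def:de}
Set $Z_i^0=x_i^0$. For $i\in[n]$, let $(Z_i^t)_{t\ge1}$ be a centered Gaussian
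sequence, with covariances determined recursively by
\begin{equation}\label{eq:de}
\EE\, Z_i^{r+1}Z_i^{t+1}=\sum_{j\in[n]}s_{ij}\,\EE\, f_j^r(Z_j^r)f_j^t(Z_j^t)\,,
\qquad r,t\ge0\,.
\end{equation}
We write $\vec Z_i^t=(Z_i^1,\dots,Z_i^t)$ and denote its covariance matrix by
$R_i^t$.
\end{definition}

\subsection{Main result (informal)}

The theorem says that, in averages over $i$, the AMP iterates
$(x_i^1,\dots,x_i^t)$ can be replaced with $\vec Z_i^t$. Consider instead the
cavity iterates
$$
y_i^{t+1}=\sum_{j\ne i}W_{ij}\,
f_j^t\big(y_j^t\text{ computed without row $i$ and column $i$}\big)\,.
$$
Given the rest of the matrix, this is a sum of independent variables, and DE
comes from the central limit theorem. Now put row $i$ and column $i$ back. The
pair $(W_{ij},W_{ji})$ acts on $y_j^t$ in an exactly linear way, and this
produces the Onsager term. The other pairs contribute a sum with a small second
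moment. Hence $(\by^t)$ almost solves the AMP recursion. Since this recursion is
Lipschitz, $\bx^t$ is close to $\by^t$. The AMP iterates themselves are never
expanded or differentiated.

\subsection{Outline of the article}

Section~\ref{sec:main} contains the assumptions and the statements. The cavity
iterations are studied in Section~\ref{sec:cavity}, and the proof of
Theorem~\ref{thm:main} is completed in Section~\ref{sec:proof}. The two
appendices, on other Onsager terms and on the counterexample, are not needed for
this proof.

\subsection{Notations}

We write $\|\cdot\|$ for the Euclidean and spectral norms,
$\|\bs a\|_n=\|\bs a\|/\sqrt n$ for $\bs a\in\RR^n$, and
$\|\xi\|_{L^p}=(\EE|\xi|^p)^{1/p}$. The entrywise product is $\odot$, and
$f^t(\bs a)=(f_i^t(a_i))_{i\in[n]}$. The almost everywhere derivative of a
Lipschitz function $f$ is $\partial f$. The letters $c,C$ denote positive
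constants which may change from line to line. They may depend on $t$, on $p$ and
on the bounds assumed in the statement at hand, but not on $n$, on indices in
$[n]$, or on the sets of edges introduced below.

A function $\phi:\RR^d\to\RR$ is \emph{pseudo-Lipschitz} (PL) with constant $L$ if
$|\phi(x)-\phi(y)|\le L\|x-y\|(1+\|x\|+\|y\|)$ for all $x,y$. A family
$(\phi_i)_{i\in[n]}$, which may depend on $n$, is \emph{uniformly PL} if these
constants and the numbers $|\phi_i(0)|$ are bounded uniformly in $i$ and $n$.

\section{AMP for general non-symmetric random matrices}\label{sec:main}

\subsection{The AMP recursion}

Starting from $\bx^0$, the algorithm of \cite{GHN} is
\begin{equation}\label{eq:amp}
\bx^{t+1}=Wf^t(\bx^t)-\bb^t\odot f^{t-1}(\bx^{t-1})\,,\qquad
b_i^t=\sum_{j\in[n]}V_{ij}\,\EE\,\partial f_j^t(Z_j^t)\,.
\end{equation}
Here and below, terms involving time $t-1$ are absent when $t=0$.

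\subsection{Assumptions}

The first six assumptions are those of \cite{GHN}, with the same numbering.

\begin{assumption}[moments]\label{a:mom}
For each $k\ge1$, the number $C_{\rm mom}(k)=\sup_{n,i,j}\|X_{ij}\|_{L^k}$ is finite.
\end{assumption}

\begin{assumption}[variance profile]\label{a:S}
There are positive integers $K_n\le n$ with $K_n\to\infty$ such that each row of
$S$ has at most $CK_n$ non-zero entries, $s_{ij}\le C/K_n$, and $\sum_js_{ij}\ge c$.
\end{assumption}

\begin{assumption}[sparsity level]\label{a:nu}
For some $\nu>0$, one has $C_{\rm mom}(k)\le Ck^{\nu/2}$ for all $k\ge1$, and
$K_n\ge c(\log n)^{\nu\vee1}$.
\end{assumption}

\begin{assumption}[initial and parameter vectors]\label{a:init}
The $x_i^0$ and the $\eta_i$ lie in compact sets $\cQ_x$ and $\cQ_\eta$ which do
not depend on $n$.
\end{assumption}

\begin{assumption}[regularity]\label{a:h}
For each $t$, the function $h(\cdot,\eta,t)$ is Lipschitz uniformly in $\eta$, and
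$$
|h(x,\eta,t)-h(x,\eta',t)|\le\kappa_t(|\eta-\eta'|)(1+|x|)\,,\qquad
x\in\RR,\quad\eta,\eta'\in\cQ_\eta\,,
$$
where $\kappa_t$ is continuous and non-decreasing, with $\kappa_t(0)=0$.
\end{assumption}

\begin{assumption}[non-degeneracy]\label{a:nd}
One has $\inf_{\cQ_x\times\cQ_\eta}h(x,\eta,0)^2>0$. For each $t\ge1$, there is
$D_t>0$ such that $\inf_{\eta\in\cQ_\eta}\int_{-D_t}^{D_t}h(x,\eta,t)^2\,dx>0$.
\end{assumption}

The last assumption is used in \cite{GHN} without being listed.

\begin{assumption}[column sums]\label{a:col}
For all $j\in[n]$, one has $\sum_is_{ij}\le C$.
\end{assumption}

\begin{remark}[on Assumption \ref{a:col}]
The proof in \cite{GHN} needs $\|W\|$ to be bounded. This is Proposition~5.5
there, and its proof in Appendix~E takes the column sums to be bounded.
Conversely, $\|W\|$ cannot be bounded in probability if \ref{a:col} fails, since
the squared norm of column $j$ has mean $m_j=\sum_is_{ij}$ and variance at most
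$Cm_j$. Thus \ref{a:col} excludes no case to which the original argument applies.
It follows from \ref{a:S} if the support of $S$ is symmetric, if $K_n\ge cn$, or
if the sparsity condition is understood to hold for the columns too.
\end{remark}

\subsection{Main result}

\begin{theorem}[{\cite[Theorem 2.1]{GHN}}]\label{thm:main}
Assume \ref{a:mom} to \ref{a:col}, and let $(\bx^t)$ be given by \eqref{eq:amp}.
Let $t\ge1$, let $\varphi:\RR^{t+1}\to\RR$ be PL, and let $\beta_i=\beta_i^{(n)}$ be
real numbers bounded uniformly in $i$ and $n$. Then
\begin{equation}\label{eq:main}
\frac1n\sum_{i\in[n]}\beta_i\Big\{\varphi(\eta_i,x_i^1,\dots,x_i^t)
-\EE\,\varphi(\eta_i,Z_i^1,\dots,Z_i^t)\Big\}\toP0\,.
\end{equation}
\end{theorem}

The column condition cannot be omitted, whatever the method of proof.

\begin{proposition}\label{prop:counter}
There is a model satisfying \ref{a:mom} to \ref{a:nd} for which \eqref{eq:main}
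fails at $t=3$.
\end{proposition}

This model is described in Appendix~\ref{app:counter}.

\subsection{Alternative Onsager terms}

One of the open questions of \cite{GHN} is whether $\bb^t$ can be replaced with
either of two empirical versions. For smooth activation functions, our proof
gives a positive answer; the details are in Appendix~\ref{app:onsager}.

\begin{corollary}\label{cor:onsager}
Assume \ref{a:mom} to \ref{a:col}. Assume also that for each $t\ge1$, the function
$h(\cdot,\eta,t)$ is $C^2$, with a second derivative bounded uniformly on
$\RR\times\cQ_\eta$. Let $M=V$ or $M=W\odot W^\top$. Then \eqref{eq:main} remains
true if $\bb^t$ is replaced in \eqref{eq:amp} with
$\hat\bb{}^t=M\,\partial f^t(\bx^t)$.
\end{corollary}

\subsection{Outline of the proof}

Lemma~\ref{lem:delete} bounds the change in the cavity iterates when entries of
$W$ are deleted. From it we deduce that these iterates satisfy DE
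(Proposition~\ref{prop:lln}) and that they generate the Onsager term
(Proposition~\ref{prop:onsager}). Section~\ref{sec:proof} then compares them with
the AMP iterates. Apart from textbook inequalities, the only external input is
the spectral norm bound of Bandeira and van Handel \cite{BvH}, which is also used
in \cite{GHN}. Assumptions \ref{a:nu} and \ref{a:col} enter through this bound only.

\section{The cavity iterations}\label{sec:cavity}

\subsection{Preliminary bounds}

We use the following consequences of the assumptions without further mention.
The functions $f_i^t$ are $C$-Lipschitz with $|f_i^t(0)|\le C$, and
$\|W_{ij}\|_{L^p}\le C\sqrt{s_{ij}}$. For $M=S$ or $M=V$, we have
$|M_{ij}|\le C/K_n$ and $\sum_j|M_{ij}|\le C$. Moreover, as in \cite{Hac,GHN},
\begin{equation}\label{eq:var}
c\le\EE(Z_i^t)^2\le C\qquad\text{for each }t\ge1\,.
\end{equation}
Indeed, by \eqref{eq:de} and \ref{a:S}, this holds at time $t+1$ as soon as
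$c\le\EE f_j^t(Z_j^t)^2\le C$ for all $j$. For $t=0$, the latter follows from
\ref{a:init} and \ref{a:nd}. For $t\ge1$, it follows from \eqref{eq:var} at time
$t$: the function $f_j^t$ grows at most linearly, and the density of $Z_j^t$ is
bounded below on $[-D_t,D_t]$, so that \ref{a:nd} applies. In particular,
$b_i^t$ is well defined and $|b_i^t|\le C$.

We also need two classical inequalities. Let $(\xi_j)$ be independent centered
variables, and let the family $(v_j)$ be independent of $(\xi_j)$. For $p\ge2$,
the Marcinkiewicz--Zygmund inequality \cite[Section 10.3]{ChT}, applied
conditionally on $(v_j)$, and the triangle inequality in $L^{p/2}$ give
\begin{equation}\label{eq:mz}
\Big\|\sum_j\xi_jv_j\Big\|_{L^p}^2\le C\,\Big\|\sum_j\xi_j^2v_j^2\Big\|_{L^{p/2}}
\le C\sum_j\|\xi_j\|_{L^p}^2\|v_j\|_{L^p}^2\,.
\end{equation}
Next, let $(Y_j)$ be independent centered vectors in $\RR^d$, let
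$Z\sim\cN(0,R)$, and let $\phi$ be bounded together with its derivatives up to
order three. Lindeberg's bound is
\begin{equation}\label{eq:lindeberg}
\Big|\EE\,\phi\Big(\sum_jY_j\Big)-\EE\,\phi(Z)\Big|
\le C\sum_j\EE\|Y_j\|^3+C\,\Big\|\sum_j\EE\, Y_jY_j^\top-R\Big\|\,.
\end{equation}
The first term is the cost, by Taylor's formula, of replacing the $Y_j$ one at a
time with Gaussian vectors of the same covariance. This yields a vector
$Z'\sim\cN(0,R')$, which we take independent of $Z$. The second term comes from
$\frac{d}{d\theta}\EE\phi(Z_\theta)=\frac12\EE\operatorname{tr}[(R'-R)\nabla^2\phi(Z_\theta)]$,
where $Z_\theta=\sqrt\theta Z'+\sqrt{1-\theta}Z$. The matrix $R$ may be singular.

\subsection{Definition and deletion of edges}

Let $E$ be the set of edges $ij=\{i,j\}$, $i\ne j$, of the complete graph on
$[n]$, and let $E_i$ be the set of edges containing $i$. For $G\subset E$, put
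$$
G-i=G\setminus E_i\qquad\text{and}\qquad
\cF(G)=\sigma\big((W_{k\ell},W_{\ell k}):\ k\ell\in G\big)\,.
$$
Disjoint sets of edges generate independent $\sigma$-fields. The next definition
is that of \cite{CT}, except that we allow the deletion of edges as well as
vertices.

\begin{definition}
For $G\subset E$ and $i\in[n]$, let $y_i^0(G)=x_i^0$ and, for $t\ge0$,
\begin{equation}\label{eq:cavity}
u_i^t(G)=f_i^t\big(y_i^t(G)\big)\,,\qquad
y_i^{t+1}(G)=\sum_{j:\,ij\in G}W_{ij}\,u_j^t(G-i)\,.
\end{equation}
We write $\vec y_i^{\,t}(G)=(y_i^1(G),\dots,y_i^t(G))$, and we omit the argument
$G$ when $G=E$.
\end{definition}

By induction, $y_i^t(G)$ is $\cF(G)$-measurable. In \eqref{eq:cavity}, the
coefficients $u_j^t(G-i)$ are therefore independent of row $i$ of $W$.

To measure the influence of a set of edges $D\subset E$ on $y_i^t$, define
$$
w_i^0(D)=0\,,\qquad
w_i^{t+1}(D)=\sum_{j:\,ij\in D}s_{ij}+\sum_{j\in[n]}s_{ij}\,w_j^t(D)\,.
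$$
Each $w_i^t$ is a non-negative measure on $E$. Its additivity will matter in
Proposition~\ref{prop:onsager}.

\begin{lemma}\label{lem:delete}
Let $t\ge0$ and $p\ge2$. For all $G,D\subset E$ and $i\in[n]$,
\begin{enumerate}[label=\rm(\alph*)]
\item $\|y_i^t(G)\|_{L^p}+\|u_i^t(G)\|_{L^p}\le C$;
\item $\|y_i^t(G)-y_i^t(G\setminus D)\|_{L^p}^2\le C\,w_i^t(D)$;
\item $w_i^t(E_k)\le C/K_n$ for every $k\ne i$.
\end{enumerate}
\end{lemma}

\begin{proof}
The three statements are clear for $t=0$, and we proceed by induction.
Statement (a) follows from \eqref{eq:mz} and \eqref{eq:cavity}. For (b), write
$$
y_i^{t+1}(G)-y_i^{t+1}(G\setminus D)=\sum_{j:\,ij\in G}W_{ij}v_j\,,\qquad
v_j=\begin{cases}u_j^t(G-i)&\text{if }ij\in D,\\
u_j^t(G-i)-u_j^t\big((G-i)\setminus D\big)&\text{otherwise.}\end{cases}
$$
We have $\|v_j\|_{L^p}^2\le C$ in the first case and
$\|v_j\|_{L^p}^2\le Cw_j^t(D)$ in the second, so \eqref{eq:mz} gives the bound
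$Cw_i^{t+1}(D)$. For (c), note that $w_k^t(E)\le C$ because the row sums of $S$
are bounded. Hence, for $k\ne i$,
\[
w_i^{t+1}(E_k)\le s_{ik}+s_{ik}\,w_k^t(E)+\sum_{j\ne k}s_{ij}\,w_j^t(E_k)\le C/K_n\,.
\qedhere
\]
\end{proof}

By (b) and (c), deleting edges at one vertex has little effect at any other vertex:
\begin{equation}\label{eq:vertex}
\|y_i^t(G)-y_i^t(G\setminus D)\|_{L^p}\le CK_n^{-1/2}\qquad
\text{if }D\subset E_k\text{ and }k\ne i\,.
\end{equation}

\subsection{Density Evolution for the cavity iterations}

\begin{proposition}\label{prop:lln}
Let $t\ge0$, and let $(\phi_i)$ be a uniformly PL family on $\RR^t$ (a bounded
family of constants if $t=0$).
\begin{enumerate}[label=\rm(\alph*)]
\item If the deterministic weights $a_i=a_i^{(n)}$ satisfy $\sum_i|a_i|\le C$ and
$\max_i|a_i|\to0$, then
$$
\EE\,\Big|\sum_ia_i\big\{\phi_i(\vec y_i^{\,t})-\EE\phi_i(\vec Z_i^t)\big\}\Big|\tolong0\,.
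$$
\item If $M=S$ or $M=V$, then
$$
\max_{i\in[n]}\ \EE\,\Big|\sum_{j\ne i}M_{ij}\,\phi_j\big(\vec y_j^{\,t}(E-i)\big)
-\sum_jM_{ij}\,\EE\phi_j(\vec Z_j^t)\Big|\tolong0\,.
$$
\end{enumerate}
\end{proposition}

\begin{proof}
Statement (a) is trivial for $t=0$, so the following two implications suffice.

\smallskip\noindent\emph{From (a) to (b), at time $t$.}
For each $n$, choose an index $i$ attaining the maximum, and apply (a) with
$a_j=M_{ij}$. Dropping the term $M_{ii}\phi_i(\vec y_i^{\,t})$ costs at most
$C/K_n$ in $L^1$. Replacing $\vec y_j^{\,t}$ with $\vec y_j^{\,t}(E-i)$ for all
$j\ne i$ costs at most $CK_n^{-1/2}$, by \eqref{eq:vertex},
Lemma~\ref{lem:delete}(a) and the Cauchy--Schwarz inequality.

\smallskip\noindent\emph{From (b) at time $t$ to (a) at time $t+1$.}
Let $\chi:\RR^{t+1}\to[0,1]$ be smooth, compactly supported and equal to one on
the unit ball. Let $\xi$ be a standard Gaussian vector and $\eps\in(0,1)$. The
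function $x\mapsto\chi(\eps x)\,\EE\phi_i(x+\eps\xi)$ differs from $\phi_i$ by at
most $C\eps(1+\|x\|^3)$, with $C$ independent of $\eps$. The vectors
$\vec y_i^{\,t+1}$ and $\vec Z_i^{t+1}$ have bounded third moments, and $\eps$ is
arbitrary. We may thus assume that the $\phi_i$ and their derivatives up to order
three are uniformly bounded.

Put $\zeta_i=\phi_i(\vec y_i^{\,t+1})-\EE\phi_i(\vec Z_i^{t+1})$. For a fixed $i$,
$$
\vec y_i^{\,t+1}=\sum_{j\ne i}W_{ij}U_j\,,\qquad
U_j=\big(u_j^0(E-i),\dots,u_j^t(E-i)\big)^\top .
$$
Applying \eqref{eq:lindeberg} conditionally on $\cF(E-i)$, we get
$$
\big|\EE[\zeta_i\mid\cF(E-i)]\big|\le C\sum_{j\ne i}s_{ij}^{3/2}\|U_j\|^3
+C\,\Big\|\sum_{j\ne i}s_{ij}U_jU_j^\top-R_i^{t+1}\Big\|\,.
$$
The first term has expectation at most $CK_n^{-1/2}$. The entries of
$U_jU_j^\top$ are uniformly PL functions of $\vec y_j^{\,t}(E-i)$, so the second
term tends to zero in $L^1$, uniformly in $i$, by (b) and \eqref{eq:de}.
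For $k\ne i$, \eqref{eq:vertex} shows that $\zeta_k$ is within $CK_n^{-1/2}$ in
$L^1$ of the bounded $\cF(E-i)$-measurable variable
$\phi_k(\vec y_k^{\,t+1}(E-i))-\EE\phi_k(\vec Z_k^{t+1})$. Therefore
$\max_{i\ne k}|\EE\zeta_i\zeta_k|\to0$, and
\[
\EE\Big(\sum_ia_i\zeta_i\Big)^2\le C\max_i|a_i|+C\max_{i\ne k}|\EE\zeta_i\zeta_k|
\tolong0\,.\qedhere
\]
\end{proof}

\subsection{The Onsager term}

The next proposition is the main step. Its smooth functions $g_j$ are test
functions only: the cavity iterates are still built from the Lipschitz
activation function $h$.

\begin{proposition}\label{prop:onsager}
Let $t\ge1$, and let $g_j:\RR\to\RR$, $j\in[n]$, be $C^2$ functions with
$|g_j'|+|g_j''|\le C$. Set
$$
\Delta_i=\sum_{j\ne i}W_{ij}\Big\{g_j(y_j^t)-g_j\big(y_j^t(E-i)\big)\Big\}
-u_i^{t-1}\sum_jV_{ij}\,\EE g_j'(Z_j^t)\,.
$$
Then $\max_i\|\Delta_i\|_{L^2}\to0$.
\end{proposition}

\begin{proof}
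Fix $i$; all the estimates below are uniform in $i$. For $j\ne i$, let
$$
z_j=y_j^t(E\setminus\{ij\})\qquad\text{and}\qquad\bar z_j=y_j^t(E-i)\,.
$$
We split the difference between braces into $v_j=g_j(z_j)-g_j(\bar z_j)$ and
$g_j(y_j^t)-g_j(z_j)$.

\smallskip\noindent\emph{Step 1: the edges at $i$ other than $ij$ are negligible.}
For $k\notin\{i,j\}$, let
$$
v_{jk}=g_j(z_j)-g_j\big(y_j^t(E\setminus\{ij,ik\})\big)\,.
$$
The variables $v_j$ and $v_{jk}$ are $\cF(E\setminus\{ij\})$-measurable, and
$v_j-v_{jk}$ is $\cF(E\setminus\{ij,ik\})$-measurable. Multiply the identity
$$
v_jv_k=v_{jk}v_{kj}+(v_j-v_{jk})\,v_k+v_{jk}\,(v_k-v_{kj})
$$
by $W_{ij}W_{ik}$ and take expectations. The second term vanishes, because
$W_{ik}$ is centered and independent of the other factors. The third term
vanishes for the same reason, with $W_{ij}$ in place of $W_{ik}$. Thus
$$
\EE\,W_{ij}v_j\,W_{ik}v_k=\EE\,W_{ij}v_{jk}\,W_{ik}v_{kj}
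\le\tfrac12\big(s_{ij}\,\EE v_{jk}^2+s_{ik}\,\EE v_{kj}^2\big)\,.
$$
Lemma~\ref{lem:delete}(b) gives $\EE v_j^2\le Cw_j^t(E_i)$ and
$\EE v_{jk}^2\le Cw_j^t(\{ik\})$. Since $w_j^t$ is a measure,
Lemma~\ref{lem:delete}(c) yields
\begin{equation}\label{eq:key}
\EE\Big(\sum_{j\ne i}W_{ij}v_j\Big)^2
\le\sum_{j\ne i}s_{ij}\Big(\EE v_j^2+\sum_{k\notin\{i,j\}}\EE v_{jk}^2\Big)
\le C\sum_{j\ne i}s_{ij}\,w_j^t(E_i)\le\frac C{K_n}\,.
\end{equation}

\smallskip\noindent\emph{Step 2: the edge $ij$ gives the Onsager term.}
Since $(E\setminus\{ij\})-j=E-j$, definition \eqref{eq:cavity} gives the exact
identity
$$
y_j^t-z_j=W_{ji}\,u_i^{t-1}(E-j)\,.
$$
By the mean value theorem,
$g_j(y_j^t)-g_j(z_j)=W_{ji}\{u_i^{t-1}g_j'(\bar z_j)+e_j\}$, where
$$
|e_j|\le C\,\big|u_i^{t-1}(E-j)-u_i^{t-1}\big|
+C\,|u_i^{t-1}|\,\big(|y_j^t-\bar z_j|+|z_j-\bar z_j|\big)\,.
$$
By \eqref{eq:vertex} and H\"older's inequality, $\|e_j\|_{L^4}\le CK_n^{-1/2}$.
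As $\sum_j\|W_{ij}W_{ji}\|_{L^4}\le C$ by \ref{a:S}, the sum
$\sum_{j\ne i}W_{ij}W_{ji}e_j$ tends to zero in $L^2$. Since
$\|u_i^{t-1}\|_{L^4}\le C$, it only remains to prove that
\begin{equation}\label{eq:coef}
\Big\|\sum_{j\ne i}M_{ij}\,g_j'(\bar z_j)-\sum_jV_{ij}\,\EE g_j'(Z_j^t)\Big\|_{L^4}
\tolong0
\end{equation}
for $M=W\odot W^\top$. For $M=V$, this follows from
Proposition~\ref{prop:lln}(b), because the variable inside the norm is then
bounded. Finally, by \eqref{eq:mz}, the difference
$\sum_{j\ne i}(W_{ij}W_{ji}-V_{ij})g_j'(\bar z_j)$ has squared $L^4$ norm at most
$C\sum_js_{ij}s_{ji}\le C/K_n$.
\end{proof}

\begin{remark}
The first inequality in \eqref{eq:key} is a discrete form of the classical $L^2$
bound for the Gaussian divergence operator \cite[Section 1.3]{Nua}. Chatterjee
\cite{Cha} used the Gaussian version in his derivation of the TAP equations.
\end{remark}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

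As in \cite{Hac,GHN}, we compare two sequences by means of the spectral norm of
$W$, and we control the Onsager coefficients by Gaussian integration by parts.

\subsection{The spectral norm}

We use the following result \cite[Corollary 3.5]{BvH}. Let
$A=(\alpha_{ij}\xi_{ij})$ be an $N\times N$ symmetric matrix, where the
$\alpha_{ij}$ are deterministic and the $\xi_{ij}$, $i\ge j$, are independent and
centered, with $\|\xi_{ij}\|_{L^{2p}}\le Lp^{\nu/2}$ for all $p\ge1$. Then
$$
\EE\|A\|\le C(L,\nu)\Big\{\max_i\Big(\sum_j\alpha_{ij}^2\Big)^{1/2}
+\max_{i,j}|\alpha_{ij}|\,(\log N)^{(\nu\vee1)/2}\Big\}\,.
$$
Let $P$ be either the upper triangular part or the strictly lower triangular part
of $W$. Its entries are independent, so the bound applies to
$A=\left(\begin{smallmatrix}0&P\\P^\top&0\end{smallmatrix}\right)$, which has the
same norm as $P$. By \ref{a:S}, \ref{a:nu} and \ref{a:col}, we obtain
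\begin{equation}\label{eq:norm}
\EE\|W\|\le C\,.
\end{equation}

\subsection{The cavity iterations almost solve the AMP recursion}

Let $\by^t=(y_i^t)_{i\in[n]}$ and $\bu^t=f^t(\by^t)$, and define the residual
$$
\br^{t+1}=W\bu^t-\bb^t\odot\bu^{t-1}-\by^{t+1}\,.
$$

\begin{lemma}\label{lem:residual}
For each $t\ge0$, we have $\EE\|\br^{t+1}\|_n\to0$.
\end{lemma}

\begin{proof}
For $t=0$, we have $r_i^1=W_{ii}u_i^0$, whose $L^2$ norm is at most $CK_n^{-1/2}$.
Let $t\ge1$ and $\eps\in(0,1)$. Write $f_j^t=g_j+d_j$, where
$g_j(x)=\EE f_j^t(x+\eps\xi)$ and $\xi\sim\cN(0,1)$. Then
$$
|d_j|\le C\eps\,,\qquad|g_j'|\le C\,,\qquad|g_j''|\le C/\eps\,,
$$
where, as in the rest of this proof, $C$ does not depend on $\eps$. With
$\Delta_i$ as in Proposition~\ref{prop:onsager},
$$
r_i^{t+1}=\Delta_i+W_{ii}\,g_i(y_i^t)+\sum_jW_{ij}\,d_j(y_j^t)
-\sum_{j\ne i}W_{ij}\,d_j\big(y_j^t(E-i)\big)
-u_i^{t-1}\sum_jV_{ij}\,\EE\,\partial d_j(Z_j^t)\,.
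$$
For fixed $\eps$, the first two terms tend to zero in $L^2$, uniformly in $i$.
The third term is the $i$-th entry of a vector whose norm $\|\cdot\|_n$ is at
most $C\eps\|W\|$. The fourth term has $L^2$ norm at most $C\eps$, by
\eqref{eq:mz}. So does the fifth, since Gaussian integration by parts and
\eqref{eq:var} give
$$
\big|\EE\,\partial d_j(Z_j^t)\big|
=\frac{|\EE\,Z_j^t\,d_j(Z_j^t)|}{\EE(Z_j^t)^2}\le C\eps\,.
$$
By \eqref{eq:norm}, we get $\limsup_n\EE\|\br^{t+1}\|_n\le C\eps$, and $\eps$ is
arbitrary.
\end{proof}

\subsection{End of the proof}\label{subsec:end}

By \eqref{eq:amp} and the definition of the residual,
\begin{equation}\label{eq:diff}
\bx^{t+1}-\by^{t+1}=W\big(f^t(\bx^t)-f^t(\by^t)\big)
-\bb^t\odot\big(f^{t-1}(\bx^{t-1})-f^{t-1}(\by^{t-1})\big)+\br^{t+1}\,.
\end{equation}
Therefore
$$
\|\bx^{t+1}-\by^{t+1}\|_n\le C\|W\|\,\|\bx^t-\by^t\|_n
+C\|\bx^{t-1}-\by^{t-1}\|_n+\|\br^{t+1}\|_n\,.
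$$
Since $\bx^0=\by^0$, an induction using \eqref{eq:norm} and
Lemma~\ref{lem:residual} shows that, for every $t$,
$$
\delta_n:=\sum_{s=1}^t\|\bx^s-\by^s\|_n\toP0\,.
$$
The family $\phi_i=\varphi(\eta_i,\cdot)$ is uniformly PL by \ref{a:init}. By the
Cauchy--Schwarz inequality and Lemma~\ref{lem:delete}(a),
$$
\frac1n\sum_i\big|\phi_i(x_i^1,\dots,x_i^t)-\phi_i(\vec y_i^{\,t})\big|
\le C\delta_n\Big(1+\delta_n+\sum_{s=1}^t\|\by^s\|_n\Big)\toP0\,.
$$
Proposition~\ref{prop:lln}(a) with $a_i=\beta_i/n$ now gives \eqref{eq:main}.
Theorem~\ref{thm:main} is proved.\qed

\appendix

\section{Proof of Corollary~\ref{cor:onsager}}\label{app:onsager}

Let $m=\max_i\sum_j|M_{ij}|$. Then $m\le C$ if $M=V$, and $m\le\|W\|^2$ if
$M=W\odot W^\top$, by the Cauchy--Schwarz inequality. Thus $m$ is bounded in
probability. We have $|\hat b_i^t|\le Cm$, and $\|M\|\le m$ because $M$ is
symmetric.

Apply \eqref{eq:coef} with $g_j=f_j^t$. By \eqref{eq:vertex}, replacing
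$\bar z_j$ with $y_j^t$ and adding the term $j=i$ costs at most $CK_n^{-1/2}$ in
$L^2$. Hence $\EE\|M\partial f^t(\by^t)-\bb^t\|_n\to0$.

Let $(\bx^t)$ now denote the modified algorithm. Suppose that
$\|\bx^s-\by^s\|_n\to0$ in probability for $s\le t$, which is true for $t=1$. Then
$$
\|\hat\bb{}^t-\bb^t\|_n\le Cm\,\|\bx^t-\by^t\|_n+\|M\partial f^t(\by^t)-\bb^t\|_n\toP0\,.
$$
Identity \eqref{eq:diff} holds with $\hat\bb{}^t$ in place of $\bb^t$, with the same
$\br^{t+1}$, and with the additional term $(\bb^t-\hat\bb{}^t)\odot\bu^{t-1}$. By
Lemma~\ref{lem:delete}(a), this term satisfies
$$
\|(\bb^t-\hat\bb{}^t)\odot\bu^{t-1}\|_n^2
\le C(1+m)\,\|\bb^t-\hat\bb{}^t\|_n\,\|\bu^{t-1}\odot\bu^{t-1}\|_n\toP0\,.
$$
Thus $\|\bx^{t+1}-\by^{t+1}\|_n\to0$ in probability, and we conclude as in
Section~\ref{subsec:end}.\qed

\section{Proof of Proposition~\ref{prop:counter}}\label{app:counter}

An activation function which oscillates at the scale of the matrix entries can
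bias a few iterates. Without \ref{a:col}, almost all the other iterates can be
made to depend on these few. Superscripts on $x$, $Z$ and $b$ below are times.

\subsubsection*{The model}
Let $n\ge8$ and $K=K_n=\lfloor n^{1/3}\rfloor$. Choose $K$ disjoint blocks of
$K+1$ indices in $[n]$, and mark one index in each block. Let $I$ be the set of
marked indices. For $i\in I$, let $J_i$ be the set of the $K$ other indices of
its block. Let $B$ be the set of indices outside the blocks, so that $|B|/n\to1$.

Put $s_{k\ell}=1/K$ if $k\ne\ell$ lie in the same block or if
$(k,\ell)\in B\times I$, and $s_{k\ell}=0$ otherwise. Every row of $S$ has $K$
non-zero entries and sums to one. Let $X$ be symmetric, with independent uniform
signs on and above the diagonal. Take $x_k^0=1$ for $k\in I$ and $x_k^0=4$
otherwise, and $\eta_k=K^{-1/2}$ for all $k$. Then \ref{a:mom} to \ref{a:init}
hold with $\nu=1$, $\cQ_x=[1,4]$ and $\cQ_\eta=[0,1]$. Define
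$$
h(x,\eta,1)=1+\eta\sin\Big(\frac{\pi x}{2\eta}\Big)\ \ (\eta\ne0)\,,\qquad
h(x,0,1)=1\,,\qquad h(x,\eta,t)=x\ \ (t\ne1)\,.
$$
These functions are $\frac\pi2$-Lipschitz in $x$. Let $0\le\eta<\eta+\delta\le1$.
The difference $|h(x,\eta+\delta,1)-h(x,\eta,1)|$ is at most
$2\eta+\delta\le3\sqrt\delta$ if $\eta\le\sqrt\delta$. Otherwise, differentiating
in $\eta$ bounds it by $\delta+\frac\pi2\sqrt\delta\,|x|$. Thus \ref{a:h} holds
with $\kappa_t(\delta)=3\sqrt\delta$. Assumption \ref{a:nd} is clear for
$t\neq1$, and $\int_{-1}^1h(x,\eta,1)^2dx\ge2$ because the sine is odd.

\subsubsection*{The DE prediction}
Since $|f_j^1-1|\le K^{-1/2}$, equation \eqref{eq:de} gives $\EE(Z_k^2)^2\to1$,
and then $\EE(Z_k^3)^2\to1$, uniformly in $k\in[n]$.

\subsubsection*{The AMP iterates}
Let $i\in I$ and $j\in J_i$. Then $\sqrt K\,x_j^1\in X_{ji}+4\mathbb Z$, so that
$f_j^1(x_j^1)=1+X_{ji}/\sqrt K$. Consequently,
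$$
x_i^2=\frac1{\sqrt K}\sum_{j\in J_i}X_{ij}+1-b_i^1\,,\qquad
b_i^1=\frac\pi2\,e^{-\pi^2K\sigma^2/8}\tolong0\,,
$$
where $\sigma^2=\EE(Z_j^1)^2=16-15/K$. The variables $(x_i^2)_{i\in I}$ are
i.i.d.\ with bounded fourth moments, and hence
$$
Q:=\frac1K\sum_{i\in I}(x_i^2)^2\toP2\,.
$$
For $k\in B$, column $k$ of $S$ vanishes, and so does row $k$ of $V$. Thus
$x_k^3=K^{-1/2}\sum_{i\in I}X_{ki}\,x_i^2$. Conditionally on $(x_i^2)_{i\in I}$,
the variables $(x_k^3)_{k\in B}$ are i.i.d., with second moment $Q$ and fourth
moment at most $3Q^2$. By Chebyshev's inequality,
$$
\frac1n\sum_{k\in B}\big\{(x_k^3)^2-\EE(Z_k^3)^2\big\}\toP1\,.
$$
So \eqref{eq:main} fails for $\beta_k=\mathbf 1_{k\in B}$ and
$\varphi(\eta,z_1,z_2,z_3)=(z_3)^2$.\qed

\end{document}
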